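\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sm}{\mathcal{S}\mathrm{m}}
\newcommand{\et}{{\acute{e}t}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\tGm}{{\widetilde{\mathbb{G}}_m}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ss}{\mathbb{S}}
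\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cd}{\mathrm{cd}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator*{\colim}{colim}

\title{Étale motivic rigidity without hypercompletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Bachmann's rigidity theorem \cite[Theorem 3.1]{BH} identifies $\ell$-complete étale motivic $S^1$-spectra and $\PP^1$-spectra with sheaves on the small étale site, after imposing hyperdescent throughout.
We determine what happens when only ordinary étale descent is imposed.
Theorem \ref{thm:main} proves rigidity in this setting, for every scheme and every prime.
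Theorem \ref{thm:hyper} shows that every $\A^1$-invariant étale sheaf of spectra is automatically a hypersheaf, if the base is finite dimensional with residue fields of finite virtual cohomological dimension.
Theorem \ref{thm:charp} removes the hypercompletion from the vanishing theorem of Bachmann--Hoyois at the characteristic.
In \S\ref{sec:examples} we show that our statements fail for sheaves of spaces, and that neither the $\ell$-completion in Theorem \ref{thm:main} nor the hypothesis on residue fields in Theorem \ref{thm:hyper} can be dropped.

The closest earlier result is due to Bachmann--Burklund--Xu \cite[\S6.4]{BBX} (see also \cite[Remark 1.3]{BEO} and \cite[\S8.1]{Aoki}): under finiteness assumptions, étale descent implies hyperdescent for \emph{$\PP^1$-spectra}.
Their proof rests on a Quillen--Lichtenbaum property of the motivic sphere, and hence on the norm residue theorem.
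We do not assume that our sheaves admit any $\Gm$-deloopings.
That these exist $\ell$-adically is part of Theorem \ref{thm:main}, and to our knowledge was previously known only for hypersheaves.
Our proof of Theorem \ref{thm:main} uses neither \cite{BBX} nor the norm residue theorem.
A different extension of \cite{BH}, to hypersheaves of spaces, is studied by Mattis \cite{Mattis}.

\subsection*{Notation and conventions}
Fix a prime $\ell$.
We keep the notation of \cite{BH}.
Thus $\Sp(S_\et)$ is the category of sheaves of spectra on the small étale site of a scheme $S$, and $\SH_\et^{S^1}(S)$ is the category of $\A^1$-invariant étale sheaves of spectra on $\Sm_S$.
Inverting $\Gm$ in the latter yields $\SH_\et(S)$.
\emph{None of these categories is hypercompleted}; the hypercomplete versions are $\Sp(S_\et^\wedge)$, $\SH_\et^{\wedge S^1}(S)$ and $\SH_\et^\wedge(S)$.
For a profinite group $\Pi$ we similarly write $\Sp(B\Pi)$ and $\Sp(B\Pi^\wedge)$ for sheaves and hypersheaves on finite continuous $\Pi$-sets.
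A sheaf is \emph{acyclic} if its stalks vanish; the hypersheaves form the right orthogonal of the acyclic sheaves.

A subscript $\ell$ together with a superscript $\wedge$ denotes $\ell$-completion, and we abbreviate
\[ \cC(S) = \SH_\et^{S^1}(S)_\ell^\wedge. \]
For $X \in \Sm_S$ and $Z \subset X$ closed we put $M(X) = \Sigma^\infty_+ X$ and $M_Z(X) = M(X)/M(X \setminus Z)$.
We put $T = M_0(\A^1) \simeq \Sigma\Gm$.
Mapping spectra are denoted by $\map$, and $\eta \in \pi_1 \Ss$ is the topological Hopf map.
Categories are $\infty$-categories in the sense of \cite{HTT}.

\section{Vanishing of homotopy fixed points}\label{sec:top}
This section contains the input from stable homotopy theory.
No spectrum is assumed to be bounded below.
A sharper form of part (2) of the next lemma is proved by Levy \cite{Levy}; we include a short argument for what we need.
Write $\lambda$ for the standard character of $S^1$, so that there is an equivariant cofiber sequence $S^1_+ \to S^0 \to S^\lambda$.

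\begin{lem}\label{lem:null}
Let $W$ be a spectrum.
\begin{enumerate}
\item If $\map(\Sigma^\infty \CP, W) = 0$ then $W = 0$.
\item If $\map(\Sigma^\infty BC_\ell, W) = 0$ then $W/\ell = 0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $L$ be the localization onto the spectra $W$ in question.
It is compatible with the tensor product, so $R = L\Ss$ is an $E_\infty$-ring, and we must show that $R = 0$.
Consider the transfer
\[ t: \Sigma \Ss_{hS^1} \xrightarrow{\mathrm{Nm}} \Ss^{hS^1} \to \Ss. \]
Apply the norm to the cofiber sequence $S^{-\lambda} \to \Ss \to D(S^1_+)$.
It is an equivalence for the last term, so the cofiber of $t$ is the Thom spectrum $Q = \Sigma^2 (S^{-\lambda})_{hS^1}$, with $\Ss \to Q$ the bottom cell.

Since $R$ is local, $R^{hS^1} \to R$ is an equivalence.
Naturality of the norm thus yields a map from the cofiber sequence $\Sigma\Ss_{hS^1} \to \Ss \to Q$ to the cofiber sequence $\Sigma R_{hS^1} \to R^{hS^1} \to R^{tS^1}$.
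It is an $L$-equivalence on the first two terms.
Hence $LQ \simeq L(R^{tS^1}) =: R'$.
This is an $E_\infty$-ring \cite[Corollary I.4.3]{NS} whose unit extends over $Q$.
It follows that $-\lambda$, and therefore $\lambda$, is $R'$-orientable over $\CP$.
In other words $\tilde R'^2(\CP) \to \pi_0 R'$ is surjective.
Since $R'$ is local we get $R' = 0$, so $Lt$ is an equivalence.
But $\Ss \to \Sigma^\infty_+\CP$ is an $L$-equivalence, so $Lt$ is multiplication by an element of $\pi_1\Ss$.
Such an element is nilpotent, whence $R=0$.

(2) For the trivial action, $W \to W^{hC_{\ell^n}}$ is an equivalence for all $n$ by induction.
Passing to the limit we get $\map(\Sigma^\infty BC_{\ell^\infty}, W) = 0$.
Since $BC_{\ell^\infty} \to \CP$ is an $\F_\ell$-homology equivalence, (1) applies to $W/\ell$.
\end{proof}

\begin{prop}\label{prop:cons}
\begin{enumerate}
\item If $X$ is a spectrum with $S^1$-action and $X^{hS^1} = 0$, then $X = 0$.
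\item Let $\Z \subset \Lambda \subset \Q$ be a subgroup. If $X$ is a spectrum with $\Lambda/\Z$-action and $X^{h(\Lambda/\Z)} = 0$, then $X^{h\Lambda} = 0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Put $W = X \otimes S^\lambda$.
The fiber of $W^{hS^1} \to W$ is $\map(S^\lambda, W)^{hS^1} \simeq X^{hS^1} = 0$.
Hence the action on $W$ is trivial, and then the same fiber is $\map(\Sigma^\infty\CP, W)$.
Thus $W=0$ by Lemma \ref{lem:null}.

(2) The fiber sequence $B\Lambda \to B(\Lambda/\Z) \to BS^1$ provides an $S^1$-action on $X^{h\Lambda}$ with homotopy fixed points $X^{h(\Lambda/\Z)}$. Now apply (1).
\end{proof}

\begin{cor}\label{cor:orbits}
Let $\cD$ be a presentable stable category all of whose objects are $\ell$-complete, and let $N \in \cD$.
Suppose either that
\begin{enumerate}
\item $N$ carries an action of a finite cyclic $\ell$-group $C$ with $N_{hC} = 0$, or that
\item $N \otimes \Sigma^\infty BC_\ell = 0$.
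\end{enumerate}
Then $N = 0$.
\end{cor}
\begin{proof}
It suffices to show that $X = \map(N,N)/\ell$ vanishes.
In case (2) this is Lemma \ref{lem:null}(2).
In case (1) let $C$ act on $X$ through the source, so that $X^{hC} = 0$.
By Proposition \ref{prop:cons}(2), $g-1$ is invertible on $\pi_* X$ for a generator $g$ of $C$.
It is also nilpotent, since $g$ has $\ell$-power order and $\ell^2\pi_*X = 0$.
\end{proof}

\section{Rigidity and hyperdescent}\label{sec:main}
It is shown in \cite[Theorem 3.1]{BH} that if $\ell$ is invertible on $S$, then the functors
\begin{equation}\label{eq:BH}
\Sp(S_\et^\wedge)_\ell^\wedge \to \SH_\et^{\wedge S^1}(S)_\ell^\wedge \to \SH_\et^\wedge(S)_\ell^\wedge
\end{equation}
are equivalences.
This becomes false if one just erases the three hypercompletions, and also if one erases only the last two (Examples \ref{exm:naive} and \ref{exm:infinite}).
The correct left-hand term is the following.

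\begin{dfn}
A sheaf $F \in \Sp(S_\et)$ is \emph{arithmetically hypercomplete} if $g_*(F|_U)$ is a hypersheaf, for every étale $U \to S$ and every morphism $g: U \to X$ to a scheme of finite type over $\Z$.
We denote the full subcategory of these sheaves by $\Sp(S_\et^\flat)$.
\end{dfn}
We have $\Sp(S_\et^\wedge) \subset \Sp(S_\et^\flat)$, with equality if $S$ is of finite type over $\Z$.

\begin{thm}\label{thm:main}
Let $S$ be any scheme and $\ell$ any prime, and put $S' = S[1/\ell]$.
The canonical functors
\[ \Sp(S'^{\,\flat}_\et)_\ell^\wedge \to \SH_\et^{S^1}(S')_\ell^\wedge \leftarrow \SH_\et^{S^1}(S)_\ell^\wedge \to \SH_\et(S)_\ell^\wedge \]
are equivalences.
The inverse of the first one is restriction to the small étale site.
\end{thm}

The next result was known for sheaves which extend to étale $\PP^1$-spectra, under similar finiteness assumptions \cite[\S6.4]{BBX}.

\begin{thm}\label{thm:hyper}
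Let $S$ be locally of finite Krull dimension, and suppose that each residue field of $S$ has finite virtual cohomological dimension.
Then every $\A^1$-invariant étale sheaf of spectra on $\Sm_S$ is a hypersheaf.
That is, $\SH_\et^{S^1}(S) = \SH_\et^{\wedge S^1}(S)$.
\end{thm}

For such $S$ we thus have $\SH_\et^{S^1}(S)_\ell^\wedge \simeq \Sp(S[1/\ell]_\et^\wedge)_\ell^\wedge$, by \eqref{eq:BH} and Theorem \ref{thm:main}.
The proofs rely on the following ingredients.

(0) Let $\cD$ be a presentably symmetric monoidal stable category.
For $A \in \cD$ write $\langle A \rangle$ for the localizing ideal generated by $A$.
We call $A$ \emph{generating} if $\langle A \rangle = \cD$, or equivalently $\cD/\langle A\rangle = 0$.
In this case $A \otimes (-)$ is conservative.
Symmetric monoidal left adjoints preserve generating objects.

(1) The categories $\Sp(S_\et)_\ell^\wedge$ and $\cC(S)$ satisfy étale descent in $S$.
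They are also \emph{continuous}: a cofiltered limit of qcqs schemes with affine transition maps is sent to a colimit in $Pr^L$ \cite[\S3, item (2)]{BH}.
For smooth $f$, the functor $f^*$ on $\cC$ has a left adjoint $f_\#$ satisfying base change and the projection formula.
We denote by
\[ e_S: \Sp(S_\et) \to \cC(S) \]
the canonical symmetric monoidal functor.
It commutes with pullback, and its right adjoint is restriction to the small site.
A sheaf on $\Sm_S$ is a hypersheaf if and only if its restriction to $X_\et$ is one for every affine $X \in \Sm_S$.
Hence all objects of $\cC(S)$ are hypersheaves as soon as $e_X$ kills the acyclic sheaves for all such $X$.

(2) Let $i: Z \to X$ be a closed immersion of qcqs schemes with quasi-compact complement $j: U \to X$.
Then $i_*$ identifies $\cC(Z)$ with the subcategory of objects of $\cC(X)$ vanishing on $U$.
Consequently there is a cofiber sequence $j_\# j^* \to \id \to i_*i^*$, and $\cC(Z) \simeq \cC(X)/\langle M(U)\rangle$.

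For the Nisnevich topology this is the localization theorem \cite[Theorem 3.2.21]{MV}, \cite[Appendix C]{Hoyois}.
So we only need to check that a motivic $S^1$-spectrum $F$ over $Z$ is an étale sheaf if $i_*F$ is.
Smooth and étale morphisms lift Zariski locally along closed immersions \cite[18.1.1]{EGA}.
We may thus work on the small site of $W_Z$ with $W \in \Sm_X$, where $F$ has descent for the covers $V'_Z \to V_Z$ induced by covers $V' \to V$ in $W_\et$.
Any base change of such a cover is Zariski locally of the same form, and any cover is Zariski locally refined by one of this form.
Since the covers of universal $F$-descent form a topology containing the Zariski covers, the claim follows.

(3) Let $f: Y \to X$ be finite étale.
The projection of $Y \times_X Y$ to its diagonal component induces a map $f_\# \to f_*$.
This is an equivalence, as one checks étale locally on $X$.
Thus $A_Y := f_*\1 \simeq M(Y)$ is a commutative algebra compatible with base change, and $\cC(Y) \simeq \mathrm{Mod}_{A_Y}(\cC(X))$.
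By continuity, the last equivalence also holds if $X$ is qcqs and $Y = \lim Y_i$ is pro-finite étale over $X$, with $A_Y = \colim A_{Y_i}$.
We call $Y \to X$ \emph{generating} if $A_Y \in \cC(X)$ is.
This notion has the following properties.
\begin{enumerate}
\item[(a)] Finite étale surjections are generating, by descent.
Generating maps are stable under base change.
They are stable under composition, since any $A_Y$-module lies in $\langle A_Y\rangle$.
For the same reason, if $Y \to X$ is generating and there is an $X$-morphism $Y \to Y'$, then $Y' \to X$ is generating.
\item[(b)] A torsor $Y$ under a profinite group over a field $k$ is generating if and only if its splitting field $k'/k$ is.
Indeed there are $k$-morphisms $\Spec k' \to Y \to \Spec k'$, by the existence of continuous sections for quotients of profinite groups \cite[I.1.2]{Serre}.
\item[(c)] If $Y \to X$ is a generating $\Pi$-torsor, then the associated functor $\Sp(B\Pi) \to \cC(X)$ factors through $\Sp(B\Pi^\wedge)_\ell^\wedge$.
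Indeed its composite with the conservative functor $\cC(X) \to \cC(Y)$ factors through the stalk.
\end{enumerate}

(4) Let $X$ be qcqs of finite Krull dimension.
Clausen--Mathew show that Zariski and Nisnevich sheaves on $X$ are hypercomplete \cite[Theorem 1.7]{CM}.
If the residue fields of $X$ have uniformly bounded virtual cohomological dimension, they show that hypercompletion on $\Sp(X_\et)$ is given by tensoring with the hypercompleted sphere $\Ss^h$ \cite[Theorem 1.9]{CM}.
This applies when $X$ is of finite type over $\Z$.

(5) The main new ingredient is the following result, which is proved in \S\ref{sec:towers}.
We write $k^s$ for a separable closure of $k$.

\begin{thm}\label{thm:fields}
Let $k$ be a field of finite transcendence degree over its prime field.
Then $k^s/k$ is generating.
\end{thm}

\begin{lem}\label{lem:points}
Let $X$ be noetherian and $A \in \cC(X)$.
If $x^*A$ is generating for all $x \in X$, then $A$ is generating.
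\end{lem}
\begin{proof}
For $Y \to X$ put $\cD(Y) = \cC(Y)/\langle A_{|Y} \rangle$.
By noetherian induction we may assume that $\cD(Z) = 0$ for all proper closed subschemes $Z$.
By (2) we have $\cD(X) \simeq \cD(X_\mathrm{red})$, so we may assume that $X$ is reduced and nonempty.
Let $U \subset X$ be nonempty and open, with complement $i: Z \to X$.
Then $\cD(X)/\langle M(U) \rangle \simeq \cD(Z) = 0$, so $M(U)$ is generating in $\cD(X)$.
Since $M(U) \otimes i_*\1 = 0$, the object $i_*\1$ vanishes in $\cD(X)$.
Hence $\cD(X) \simeq \cD(U)$.
Letting $U$ run through the affine neighborhoods of a generic point $x$, continuity yields $\cD(X) \simeq \cD(x) = 0$.
\end{proof}

\begin{prop}\label{prop:ft}
If $S$ is of finite type over $\Z$, then all objects of $\cC(S)$ are hypersheaves.
\end{prop}
\begin{proof}
By (1) it suffices to show that $e_X N = 0$, for $X$ affine of finite type over $\Z$ and $N \in \Sp(X_\et)$ acyclic.
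Let $x \in X$.
The map $\Ss \to \Ss^h$ is an equivalence on stalks, so $A_{k(x)^s} \simeq A_{k(x)^s} \otimes x^*e_X\Ss^h$.
Thus $x^*e_X\Ss^h$ is generating by Theorem \ref{thm:fields}, and $e_X\Ss^h$ is generating by Lemma \ref{lem:points}.
Since $N \otimes \Ss^h = 0$ by (4), we get $e_X N = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:charp}, $\cC$ vanishes on $\F_\ell$-schemes.
Hence $\cC(S) \simeq \cC(S')$, by (2) and Zariski descent.
The object $\Gm$ is invertible in $\cC(\Z[1/\ell])$, by Proposition \ref{prop:ft} and \eqref{eq:BH}.
It is therefore invertible in $\cC(S') \simeq \cC(S)$, which is to say that $\cC(S) \simeq \SH_\et(S)_\ell^\wedge$.

For the remaining claim we may assume that $S = S'$.
Write $r: \cC(S) \to \Sp(S_\et)_\ell^\wedge$ for the restriction functor.
Given $E \in \cC(S)$ and $g: U \to X$ as in the definition of $\Sp(S_\et^\flat)$, the sheaf $g_*(rE|_U)$ is the restriction of $g_*(E|_U) \in \cC(X)$.
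It is a hypersheaf by Proposition \ref{prop:ft}.
Thus $r$ takes values in $\Sp(S_\et^\flat)_\ell^\wedge$, and we need to prove that it is an equivalence onto this subcategory.

Hypersheaves are closed under limits, so arithmetic hypercompleteness is a Zariski local condition.
Since $r$ commutes with restriction to open subschemes, we may assume that $S$ is affine.
Write $S = \lim S_\alpha$ with $S_\alpha$ affine of finite type over $\Z[1/\ell]$, and let $g_\alpha: S \to S_\alpha$ be the projections.
Passing to right adjoints in the continuity statement identifies $r$ with the limit, along the pushforward functors, of the restrictions $\cC(S_\alpha) \to \Sp(S_{\alpha,\et})_\ell^\wedge$.
By Proposition \ref{prop:ft} and \eqref{eq:BH}, each of these is fully faithful, with image the $\ell$-complete hypersheaves.
Hence $r$ is fully faithful, and its image consists of the $\ell$-complete $F$ such that all $g_{\alpha*}F$ are hypersheaves.
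This includes all of $\Sp(S_\et^\flat)_\ell^\wedge$.
\end{proof}

Put $O = \Z[1/\ell]$ if $\ell$ is odd and $O = \Z[1/2, \sqrt{-1}]$ if $\ell = 2$.

\begin{cor}\label{cor:compact}
\begin{enumerate}
\item If $X$ is an affine $O$-scheme, then $\cC(X)$ is compactly generated by the objects $M(U)/\ell$, for $U$ affine and étale over $X$.
\item If $X$ is any scheme locally of finite Krull dimension, then the functors $x^*: \cC(X) \to \cC(x)$ for $x \in X$ are jointly conservative.
\end{enumerate}
\end{cor}
\begin{proof}
(1) If $X$ is of finite type over $O$, then $\cC(X) \simeq \Sp(X_\et^\wedge)_\ell^\wedge$ and this is \cite[Lemma 2.16]{Bachmann}.
The general case follows by continuity, since pullback preserves the stated generators.

(2) By Theorem \ref{thm:main} and étale descent, we may assume that $X$ is an affine $O$-scheme of finite dimension.
We use induction on the dimension.
Let $E \in \cC(X)$ vanish at all points, and let $U \to X$ be affine and étale.
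For affine $Y \to X$ put $\Gamma(Y) = \map(M(U_Y)/\ell, E_Y)$.
We need to show that $\Gamma(X) = 0$.
By (1) and continuity, $\Gamma$ sends cofiltered limits to colimits.
Since Zariski sheaves on $X$ are hypercomplete, we may therefore assume that $X$ is local, with closed point $x$.
By induction $E$ vanishes on $X \setminus x$.
So localization gives $\Gamma(X) \simeq \Gamma(Z)$ for every finitely presented closed subscheme $Z$ containing $x$.
In the limit we obtain $\Gamma(X) \simeq \Gamma(x) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
The hypothesis is inherited by smooth $S$-schemes.
So let $X$ be affine, finite dimensional and satisfy the hypothesis, and let $N \in \Sp(X_\et)$ be acyclic.
We first show that $e_XN = 0$.
By Corollary \ref{cor:compact}(2) we may assume that $X = \Spec k$ for a field $k$, and by Theorem \ref{thm:charp} that $\ell \in k^\times$.
If $k$ has finite transcendence degree, use Theorem \ref{thm:fields} and (3c).
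Otherwise we use the theorem of \cite[\S6.4]{BBX} for the field $k$: since $k$ has finite virtual cohomological dimension, $\SH_\et(k)_\ell^\wedge = \SH_\et^\wedge(k)_\ell^\wedge$.
By Theorem \ref{thm:main} this category is $\cC(k)$, so again $e_XN = 0$.
By (1), all objects of $\cC(S)$ are hypersheaves, for every prime $\ell$.

For $E \in \SH_\et^{S^1}(S)$, the fiber of $E \to \prod_\ell E_\ell^\wedge$ is rational.
It remains to see that rational étale sheaves on $X$ are hypersheaves, that is, that $N_\Q = 0$.
By Galois descent, $\pi_*N_\Q(U) \to \pi_*N_\Q(V)$ is injective for every finite Galois cover $V \to U$.
Hence the Nisnevich stalks of $N_\Q$ inject into its étale stalks, and so they vanish.
Thus $N_\Q = 0$ by (4).
\end{proof}

\section{Galois towers}\label{sec:towers}
In this section we prove Theorem \ref{thm:fields}.
In characteristic $\ell$ it follows from Theorem \ref{thm:charp}, so from now on $k$ is a field of characteristic $\ne \ell$.
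We treat in turn Kummer towers, the cyclotomic tower, and fields of cohomological dimension one.

We use two standard relations, which hold in motivic $S^1$-spectra over $k$ by \cite[Lemma 3.14 and Corollary 6.43]{Morel}; the second goes back to \cite{HK}.
\begin{enumerate}
\item[(R1)] If $-1$ is a square in $k$, the $n$-th power map acts on $M(\Gm) \simeq \1 \oplus \Gm$ as $\id \oplus n$.
\item[(R2)] For $a \in k \setminus \{0,1\}$, the map $(a, 1-a): \1 \to \Gm \otimes \Gm$ is null.
\end{enumerate}
Let $f: \Gm \to \Gm$ be the $\ell$-th power map, and $\tGm \to \Gm$ the limit of its iterates.
Put
\[ K = A_{\tGm} = \colim_n f^n_*\1 \in \cC(\Gm). \]

\subsection*{Kummer towers}
\begin{prop}\label{prop:kummer}
If $k$ contains $\sqrt{-1}$ and $\mu_{\ell^\infty}$, then $\tGm \to \Gm$ is generating.
\end{prop}
\begin{proof}
Put $\Lambda = \Z[1/\ell]$ and choose an isomorphism $\omega: \Lambda/\Z \to \mu_{\ell^\infty}(k)$.
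For $n \in \Z$ let $Y_n = \Gm$, with $a \in \Lambda$ acting as multiplication by $\omega(a/\ell^n)$.
The maps $f: Y_{n+1} \to Y_n$ are equivariant, and for $m \le n$ the map $Y_n \to Y_m$ is a torsor under $\ell^m\Z/\ell^n\Z$.
Let $E$ be the unit of $\cC(k)$, viewed as a sheaf on $\Sm_k$, and put
\[ W = E(k)/\ell, \qquad F_n = E(Y_n)/\ell, \qquad F_\infty = \colim_n F_n. \]
All homotopy groups of these spectra are killed by $\ell^2$.
By (R1) the transition maps act on the cofibers of $W \to F_n$ as multiplication by $\ell$.
Hence the $\Lambda$-equivariant maps
\[ W \to \lim_{m \to \infty} F_{-m} \quad\text{and}\quad W \to F_\infty \]
are equivalences, where $\Lambda$ acts trivially on $W$.

We claim that the $\Lambda/\Z$-equivariant map $\phi: F_0 \to F_\infty^{h\Z}$ is an equivalence.
Galois descent gives $F_0^{h(\Lambda/\Z)} \simeq \lim F_{-m} \simeq W$.
On the other hand $(F_\infty^{h\Z})^{h(\Lambda/\Z)} \simeq W^{h\Lambda} \simeq W$, since $\Sigma^\infty B\Lambda/\ell = 0$.
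Both identifications are induced by the canonical maps from $W$.
Thus $N = \fib\phi$ satisfies $N^{h(\Lambda/\Z)} = 0$, and Proposition \ref{prop:cons}(2) yields $N^{h\Lambda} = 0$.

Now let $X$ be a spectrum with $\Lambda$-action, such that $\pi_*X$ is killed by a power of $\ell$ and has trivial action.
Then $X^{h\Lambda} \simeq X$, because $B\Lambda$ is two-dimensional and $H^i(\Lambda, \pi_*X) = 0$ for $i>0$.
This applies to $F_\infty^{h\Z} \simeq W^{S^1}$, on which $\Lambda$ acts by rotations.
It also applies to $F_0$.
Indeed any $\zeta \in \mu_{\ell^\infty}(k)$ is an $\ell^2$-th power, so by (R1) the difference of the maps $\zeta, 1: \1 \to M(\Gm)$ is divisible by $\ell^2$.
Hence so is the difference between translation by $\zeta$ and the identity of $M(\Gm)$.
We conclude that $N \simeq N^{h\Lambda} = 0$, which proves the claim.
After reindexing, the same argument gives $F_n \simeq F_\infty^{h\ell^n\Z}$ for all $n$.

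Let $\kappa: \Sp(B\Z_\ell) \to \cC(\Gm)$ be the functor associated with the $\Z_\ell$-torsor $\tGm$.
Its right adjoint sends $\1/\ell$ to the sheaf $F$ with $F(\Z/\ell^n) = F_n$.
Let $j^*: \Sp(B\Z_\ell) \to \mathrm{Fun}(B\Z, \Sp)$ be the stalk functor, remembering the action of $\Z \subset \Z_\ell$.
We have just shown that $F \simeq j_*j^*F$.
Let $\mathcal A \in \Sp(B\Z_\ell)$ be the colimit of the duals of the objects $\Sigma^\infty_+\Z/\ell^n$, so that $\kappa\mathcal A = K$.
The group $\Z$ acts on $\mathcal A$ by translations, and we put $J = \fib(\1 \to \mathcal A^{h\Z})$.
For the translation $\gamma$ by $1$, the sequence
\[ 0 \to \F_\ell \to C^0(\Z_\ell, \F_\ell) \xrightarrow{\gamma - 1} C^0(\Z_\ell, \F_\ell) \to 0 \]
is exact, where $C^0$ denotes continuous functions.
So the stalk of $J$ is bounded below with trivial $\F_\ell$-homology, and therefore $j^*J/\ell = 0$.
It follows that
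\[ \map(\kappa J, \1)/\ell \simeq \map(J, F) \simeq \map(j^*J, j^*F) = 0. \]
Thus $\kappa J \to \1$ is null, and $\1$ is a retract of $K^{h\Z} \in \langle K \rangle$.
\end{proof}

\subsection*{The cyclotomic tower}
Write $p: \Gm \to \Spec k$ for the structure map, and put $I = \fib(\1 \to K) \in \cC(\Gm)$.

\begin{lem}\label{lem:transfer}
Suppose that $\sqrt{-1} \in k$.
There is a map $\beta: T \otimes M(\Gm) \to T$ in $\cC(k)$ with the following properties.
\begin{enumerate}
\item For every $a \in k^\times$, the composite of $\beta$ with $T \otimes a: T \to T \otimes M(\Gm)$ is an equivalence.
\item The composite of $\beta$ with $T \otimes p_\# I \to T \otimes p_\#\1 = T \otimes M(\Gm)$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
Applying $T \otimes p_\#$ to the unit $\1 \to f_*\1 \simeq f_\#\1$ yields an endomorphism $\theta$ of $T \otimes M(\Gm)$.
Since $p_\# f_\# \simeq p_\#$, the object $T \otimes p_\# K$ is the telescope of $\theta$.

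We first describe $\theta$ geometrically.
Let $\bar Y \subset \PP^1 \times \A^1$ be the closed subscheme $y^\ell = t$, and $Y$ its part over $\Gm = \{t \ne 0\}$.
We identify $Y \to \Gm$ with $f$, write $x = y|_Y$, and trivialize the normal bundle of $Y$ by $\partial/\partial y$.
Collapsing and homotopy purity \cite[Theorem 3.2.23]{MV} give a map
\[ T \simeq M(\PP^1_{\Gm})/M(\infty) \to M_Y(\PP^1_{\Gm}) \simeq f_\#f^*T \simeq f_*f^*T \]
in $\cC(\Gm)$.
Its adjoint $f^*T \to f^*T$ is obtained by collapsing $\PP^1_Y$ onto the section $y = x$.
Translating this section to $0$ shows that the adjoint is the identity.
Hence $\theta$ is the top map in the square
\[
\begin{CD}
T \otimes M(\Gm) @>>> M_Y(\PP^1 \times \Gm) \\
@VVV @VVV \\
T \otimes M(\A^1) @>>> M_{\bar Y}(\PP^1 \times \A^1).
\end{CD}
\]
This square is cocartesian.
Indeed the map of vertical cofibers is the tensor product of $M_0(\A^1)$ with the equivalence $M(\PP^1)/M(\infty) \to M_0(\PP^1)$.

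The function $s = y^\ell - t$ identifies the lower right corner with $T$, since $(y,s)$ are coordinates on $\A^2$.
Restricting to $t=0$, we see that the bottom map is induced by $y \mapsto y^\ell$.
It is thus multiplication by $\ell$, by (R1).
For a unit $u$ on $\Gm$, let $m_u$ be the automorphism $(v,z) \mapsto (u(z)v, z)$ of $T \otimes M(\Gm)$, and let $\epsilon_u$ be its composite with the projection to $T$.
The left vertical map is $\epsilon_1$.
By naturality of purity, the right vertical map is $\epsilon_u$ for $u = (\partial s/\partial y)|_Y = \ell x^{\ell-1}$.

By naturality of the unit we have $\theta \circ m_{1/t} \simeq m_{1/x^\ell} \circ \theta$.
Precomposing the square with these automorphisms changes the vertical maps to $\epsilon_{1/t}$ and $\epsilon_{\ell/x}$.
Put $\beta = \epsilon_{1/t}$; then (1) is clear.
We have $\epsilon_{\ell/x} = \langle \ell \rangle\beta$, where $\langle \ell \rangle$ is the automorphism of $T$ scaling $\A^1$ by $\ell$.
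So there is a cocartesian square with top map $\theta$, both vertical maps $\beta$, and bottom map $\ell \cdot \langle\ell\rangle^{-1}$.
Concatenate infinitely many copies of it.
The telescope of the bottom map vanishes in the $\ell$-complete category $\cC(k)$, so we obtain a cocartesian square
\[
\begin{CD}
T \otimes p_\#\1 @>>> T \otimes p_\#K \\
@V{\beta}VV @VVV \\
T @>>> 0.
\end{CD}
\]
Taking horizontal fibers proves (2).
\end{proof}

\begin{prop}\label{prop:cyclo}
The extension $k(\mu_{\ell^\infty})/k$ is generating.
\end{prop}
\begin{proof}
Let $Z = \lim_n \Spec k[x]/\Phi_{\ell^n}(x)$ be the $\Z_\ell^\times$-torsor of compatible systems of primitive $\ell^n$-th roots of unity.
By (3b) we have to show that $\cD = \cC(k)/\langle A_Z \rangle$ is zero.
By (3a) we may assume that $k$ contains $\sqrt{-1}$ and $\mu_\ell$.
The set $\Xi = \mu_{\ell^\infty}(k) \setminus \{1\}$ then has at least two elements.
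For $\zeta \in \Xi$, the fiber of $\tGm$ over $\zeta$ maps to $Z$.
Hence
\begin{equation}\label{eq:fiber}
\zeta^*K = 0 \quad\text{and}\quad \zeta^*I \simeq \1 \quad\text{in } \cD.
\end{equation}
The unit $\id \to p^*p_\#$ induces a natural transformation $\zeta^* \to p_\#$.
Consider the functor
\[ \Psi_\zeta: \cC(\Gm) \to \cD, \qquad N \mapsto T \otimes \cof\big(\zeta^*(I \otimes N) \to p_\#(I \otimes N)\big). \]
It is cocontinuous and $\cC(k)$-linear.
The composite $T \otimes \zeta^*I \to T \otimes p_\#I \to T$, with the second map induced by $\beta$, is an equivalence in $\cD$ by \eqref{eq:fiber} and Lemma \ref{lem:transfer}(1).
Hence $\Psi_\zeta(\1) = 0$ by Lemma \ref{lem:transfer}(2).

Next let $Y \to \Gm$ be a $\mu_{\ell^n}$-torsor, and put $k' = k(\mu_{\ell^n})$.
Then $Y_{k'} \to \mathbb{G}_{m,k'}$ is a torsor under a constant cyclic $\ell$-group $C$, and so
\[ \Psi_\zeta(M(Y_{k'}))_{hC} \simeq \Psi_\zeta(\1) \otimes M(\Spec k') = 0. \]
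By Corollary \ref{cor:orbits}(1), the object $\Psi_\zeta(M(Y_{k'})) \simeq \Psi_\zeta(M(Y)) \otimes M(\Spec k')$ vanishes.
Since $k'/k$ is generating, $\Psi_\zeta(M(Y)) = 0$.

Fix $\xi \in \Xi$ and let $K_\xi$ be the pullback of $K$ along $x \mapsto x/\xi$.
It is a colimit of objects $M(Y)$ as above, so $\Psi_\zeta(K_\xi) = 0$.
Using \eqref{eq:fiber}, this says that
\[ T \otimes (\zeta/\xi)^*K \simeq T \otimes p_\#(I \otimes K_\xi) \quad\text{in $\cD$, for all } \zeta \in \Xi. \]
The right-hand side does not depend on $\zeta$.
For $\zeta \ne \xi$ the left-hand side vanishes, by \eqref{eq:fiber}.
For $\zeta = \xi$ it has $T$ as a retract, because $\tGm$ has a rational point over $1$.
Therefore $T = 0$ in $\cD$.

It follows that $M(\Gm) \to \1$ is an equivalence in $\cD$.
Taking homotopy orbits for $\mu_\ell(k) \simeq C_\ell$ and using $M(\Gm)_{hC_\ell} \simeq M(\Gm)$, we get $\1 \otimes \Sigma^\infty BC_\ell = 0$ in $\cD$.
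Thus $\cD = 0$ by Corollary \ref{cor:orbits}(2).
\end{proof}

\subsection*{Cohomological dimension one}
The next proof adapts the method by which Thomason used Hilbert's Theorem 90 to prove descent for Bott-inverted $K$-theory \cite[\S2]{Thomason}.
The role of uniform bounds of this kind is explained in \cite[Theorem 1.8]{CM}.

Let $L/k$ be a finite Galois extension with group $P$.
Define $E_L$ by the cofiber sequence
\[ \bigoplus_{g \in P} A_L \xrightarrow{(g-1)_g} A_L \to E_L. \]
The trace $A_L \simeq M(\Spec L) \to \1$ is $P$-invariant, so it induces a map $\epsilon: E_L \to \1$.
These objects and maps come from $\Sp(BP)$, and we use the same notation for them there and in any category to which $\Sp(BP)$ maps.
Maps $\1 \to A_L \otimes X$ are the same as sections of $X$ over $L$.
Put $q = \ell^2$, so that $\Ss/q$ admits a unital multiplication.

\begin{prop}\label{prop:uniform}
Suppose that $k$ contains $\sqrt{-1}$ and $\mu_{\ell^\infty}$, and that $\cd_\ell(k) \le 1$.
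Then $\1/q$ is a retract of $E_L/q$ in $\cC(k)$.
\end{prop}
\begin{proof}
If $\ell \nmid |P|$, then $\1 \to A_L \to E_L \to \1$ is an equivalence, being étale locally multiplication by $|P|$.
So assume that $\ell$ divides $|P|$.
Fix an isomorphism $\Z_\ell(1) \simeq \Z_\ell$.

\emph{Step 1: abelian coefficients.}
In $\Sp(k_\et^\wedge)$, the fiber of $\epsilon: E_L \otimes \Z/q \to \Z/q$ is a sheaf of $\Z/q$-modules placed in homological degree $1$.
Its $H^2$ vanishes, so $1 \in \Z/q$ lifts to a map $u_0: \1 \to E_L \otimes \Z/q$.
The boundary of $u_0$ is a family of classes in $H^1(L, \Z/q) = L^\times/q$.
Represent them by elements $a_g \in L^\times$, for $g \in P$.
Then there is $c \in L^\times$ with
\begin{equation}\label{eq:cycle}
\prod_{g} g(a_g)/a_g = c^q.
\end{equation}

\emph{Step 2: stable Kummer classes.}
Let $B \subset L^\times$ be a finitely generated $P$-stable subgroup containing $c$ and the $a_g$.
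Let $L_B$ be obtained from $L$ by adjoining all $\ell$-power roots of all elements of $B$.
Put $\Pi = \Gal(L_B/k)$ and $H = \Gal(L_B/L)$.
The extension $L_B/L$ is the splitting field of a finite product of fibers of $\tGm \to \Gm$.
So $L_B/k$ is generating, by Proposition \ref{prop:kummer}, (3a) and (3b).
By (3c) we obtain a symmetric monoidal functor
\[ \Phi: \cU := \Sp(B\Pi^\wedge)_\ell^\wedge \to \cC(k). \]

The endomorphisms of the unit of $\Sp((B\Z_\ell^r)^\wedge)_\ell^\wedge$ are given by $\map(\Sigma^\infty_+ B\Z^r, \Ss_\ell^\wedge)$, via restriction to $\Z^r$.
Indeed modulo $\ell$ both sides are computed by Postnikov towers, and $\Z_\ell^r$ and $\Z^r$ have the same cohomology with coefficients in constant finite $\ell$-groups.
For $r=1$, the identity of $B\Z = S^1$ thus defines a class $\chi$ in degree $-1$.
For $b \in B$ let $[b] \in \pi_{-1}\1_\cU(L)$ be the pullback of $\chi$ along the Kummer character $H \to \Z_\ell$ of $b$.
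The Hopf construction on the multiplication of $S^1$ is $\eta$, and therefore
\begin{equation}\label{eq:log}
[bb'] = [b] + [b'] + \eta[b][b'], \qquad [b^n] = n[b].
\end{equation}
Moreover $g[b] = [g(b)]$ for $g \in P$, because $\mu_{\ell^\infty} \subset k$.
From \eqref{eq:cycle} we deduce that
\begin{equation}\label{eq:w}
\sum_g (g-1)[a_g] = q[c] + \eta w,
\end{equation}
where $w \in \pi_{-2}\1_\cU(L)$ is an integral linear combination of products $[b][b']$.
If $\ell$ is odd then $\eta=0$, and we take $w=0$.

\emph{Step 3: $\Phi(w)$ is divisible by $q$.}
We may assume that $\ell = 2$.
By Proposition \ref{prop:kummer} and (3c), $\chi$ yields a map $\sigma: M(\Gm) \to \Sigma\1$ in $\cC(k)$, which vanishes at the point $1$.
We have $\Phi[b] = b^*\sigma$.
Write $\{b\} = b^*\sigma$ for arbitrary $b \in L^\times$.
These classes satisfy \eqref{eq:log}, as one sees by enlarging $B$.
In particular $\{bx^2\} = \{b\} + 2\{x\}$, since $2\eta = 0$.
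By (R2) they also satisfy $\{a\}\{1-a\} = 0$.

Let $b, b' \in L^\times$.
Since $\cd_2(L) \le 1$, the conic $bx^2 + b'y^2 = 1$ is rational.
Since $L$ is infinite, it has a point with $x, y \in L^\times$.
Then
\[ 0 = \{bx^2\}\{b'y^2\} = (\{b\} + 2\{x\})(\{b'\} + 2\{y\}). \]
Hence the group generated by the products $\{b\}\{b'\}$ is $2$-divisible, which proves the claim.

\emph{Step 4: a lift modulo $\eta$.}
Abbreviate the cofiber sequence defining $E_L$ to $X_1 \to X_0 \to E_L$.
Consider also the cofiber sequence $V_1 \to V_0 \to V$, whose first map is $\eta: \Sigma\Ss/q \to \Ss/q$.
Working with global sections in $\cU$, we have elements
\[ z = ([a_g])_g \in \pi_{-1}(X_1 \otimes V_0) \quad\text{and}\quad w \in \pi_{-1}(X_0 \otimes V_1). \]
By \eqref{eq:w} they have the same image in $\pi_{-1}(X_0 \otimes V_0)$.
The fiber of $X_0 \otimes V_0 \to E_L \otimes V$ is the pushout of $X_1 \otimes V_0 \leftarrow X_1 \otimes V_1 \to X_0 \otimes V_1$.
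The element $z - w$ of this pushout is therefore the boundary of a map $u: \1 \to E_L \otimes V$.
By construction, the boundary of $u$ in $X_1 \otimes V$ is the image of $z$, and its boundary in $E_L \otimes V_1$ is the image of $\pm w$.

The stalk of $\epsilon u$ is an element of $\pi_0V = \Z/q$; represent it by $n \in \Z$.
Pass to $\Sp(k_\et^\wedge)_\ell^\wedge$ and compose with $V \to \Z/q$.
Then $u$ acquires the same boundary in $X_1 \otimes \Z/q$ as $u_0$.
So their difference comes from $H^0(L, \Z/q)$, on which the trace is multiplication by $|P|$.
It follows that $n \equiv 1 \pmod \ell$.
Since stalks are filtered colimits, there is a finite subextension $L'/k$ of $L_B/k$ over which $\epsilon u$ is $n$ times the bottom cell of $V$.

\emph{Step 5: conclusion.}
By Step 3, the boundary of $\Phi(u)$ in $E_L \otimes V_1$ vanishes.
Hence $\Phi(u)$ lifts to a map $\tilde u: \1 \to E_L/q$ in $\cC(k)$.
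Over $L'$ we have $\epsilon\tilde u = n + \eta y$, for some $y: \Sigma^{-1}\1 \to \1/q$.
Using the multiplication on $\Ss/q$, extend $\tilde u$ to $\bar u: \1/q \to E_L/q$.
Over $L'$ the endomorphism $\epsilon\bar u$ of $\1/q$ then has the form $n + \eta\bar y$.
This is an equivalence, since $n$ is prime to $\ell$ and $\eta^4 = 0$.
By descent, $\epsilon\bar u$ is an equivalence over $k$.
\end{proof}

The passage to the limit in the following proof is a variant of \cite[Lemma 11.22]{BS}.

\begin{cor}\label{cor:cd1}
If $k$ is as in Proposition \ref{prop:uniform} and countable, then $k^s/k$ is generating.
\end{cor}
\begin{proof}
Put $I_L = \fib(\1 \to A_L)$.
The map $I_L \to \1$ becomes null after tensoring with $A_L$.
Hence $I_L^{\otimes 2} \to \1$ becomes null after tensoring with $E_L$, and so also after tensoring with $N = \1/q$, by Proposition \ref{prop:uniform}.

Write $k^s$ as an increasing union of finite Galois extensions $L_n$, and put $X_n = I_{L_n}^{\otimes 2}$.
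We work in $\cC(k)/\langle A_{k^s} \rangle$.
There $\colim X_n \simeq \1$, while all the maps $X_n \otimes N \to N$ are null.
Put $W_{m,n} = \map(X_m \otimes X_n \otimes N, N)$.
Two applications of the Milnor sequence, in both of which the $\lim$ term vanishes, give
\[ \pi_0\map(N, N) \simeq \textstyle\lim^1_m \lim^1_n \pi_2 W_{m,n} \simeq \lim^2_{(m,n) \in \mathbb{N}^2} \pi_2 W_{m,n}. \]
The right-hand side is zero, because the diagonal is cofinal in $\mathbb{N}^2$.
So $N = 0$, and the $\ell$-complete category $\cC(k)/\langle A_{k^s} \rangle$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
We use induction on the transcendence degree.
All fields that occur are countable.
By (3a) and Corollary \ref{cor:cd1}, it suffices to find a generating extension $k_1/k$ which contains $\sqrt{-1}$ and $\mu_{\ell^\infty}$ and satisfies $\cd_\ell(k_1) \le 1$.

If $k$ is algebraic over its prime field, take $k_1 = k(\sqrt{-1}, \mu_{\ell^\infty})$.
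This is generating by Proposition \ref{prop:cyclo}, and $\cd_\ell(k_1) \le 1$ by \cite[II.3.3]{Serre}.
Otherwise choose $k_0 \subset k$ such that $k/k_0$ has transcendence degree one, and take $k_1 = k \cdot k_0^s$.
By induction $k_0^s/k_0$ is generating, and hence so is $k_1/k$, by (3a) and (3b).
Finally $\cd_\ell(k_1) \le 1$ by Tsen's theorem \cite[II.4.2]{Serre}.
\end{proof}

\section{Counterexamples}\label{sec:examples}
The following examples show that the obvious further strengthenings of Theorems \ref{thm:main} and \ref{thm:hyper} are false.

\begin{exm}\label{exm:naive}
In Theorem \ref{thm:main} one cannot replace $\Sp(S_\et^\flat)$ by $\Sp(S_\et)$.
Let $k \subset \bar\F_p$, with $p \ne \ell$, have absolute Galois group $\Z_\ell$.
There is a nonzero acyclic sheaf $N \in \Sp(B\Z_\ell) = \Sp(k_\et)$; see the discussion following \cite[Theorem 1.3]{CM}.
If $\ell$ were invertible on $N$, its homotopy groups would inject into those of the stalk, so $N/\ell \ne 0$.
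But $e_kN = 0$, by Theorem \ref{thm:fields} and (3c).
\end{exm}

\begin{exm}\label{exm:infinite}
The hypothesis on residue fields cannot be removed from Theorem \ref{thm:hyper}, and $\Sp(S_\et^\flat)$ cannot be replaced by $\Sp(S_\et^\wedge)$ in Theorem \ref{thm:main}.
Let $k = \CC(t_1, t_2, \dots)$.
The classes $(t_i) \in H^1(k, \F_\ell)$ define an acyclic sheaf
\[ N = \colim\big(\F_\ell \xrightarrow{(t_1)} \Sigma\F_\ell \xrightarrow{(t_2)} \Sigma^2\F_\ell \to \cdots\big). \]
The terms of this system are $\ell$-complete hypersheaves.
So by Theorem \ref{thm:main} and Corollary \ref{cor:compact}(1) we have $[\1, e_kN] \simeq \colim_n H^n(k, \F_\ell)$.
Taking residues shows that $(t_1)\cdots(t_n) \ne 0$ for all $n$.
Thus $e_kN \ne 0$.
Its restriction to $k_\et$ receives a nonzero map from $N$, so it is not a hypersheaf.
\end{exm}

\begin{exm}
Theorem \ref{thm:hyper} fails for sheaves of spaces.
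As in Wieland's example \cite[Warning 7.2.2.31]{HTT}, the reason is Miller's theorem \cite{Miller} that $\mathrm{Map}(BP, S^n) \simeq S^n$ for every finite group $P$.
Consider the presheaf $F(X) = (S^n)^{\pi_0X}$ on $\Sm_\CC$, with $n \ge 5$.
It is $\A^1$-invariant and a Nisnevich sheaf.
By Miller's theorem it satisfies Galois descent, so it is an étale sheaf \cite[Theorem B.7.6.1]{SAG}.

Suppose that $F$ were a hypersheaf.
There would then be a convergent spectral sequence $H^s_\et(\Gm, \pi_tS^n) \Rightarrow \pi_{t-s}F(\Gm)$, concentrated in $s \le 2$.
Its edge map would be an isomorphism, so the line $s=1$ would vanish.
But $H^1_\et(\Gm, \pi_{n+1}S^n) = \Z/2$.
The same argument applies to $\Omega^jF$ for $j \le n-5$.
Hence no finite number of deloopings is enough.
\end{exm}

\begin{exm}
Without $\ell$-completion, $\SH_\et^{S^1}(S) \to \SH_\et(S)$ need not be fully faithful, even for $S$ of finite type over $\CC$.
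(This is presumably known to experts.)
Let $S$ be a normal surface with one singular point, admitting a resolution whose exceptional divisor $D$ is a cycle of smooth rational curves.
The constant étale sheaf $\Q$ has no higher cohomology on normal noetherian schemes.
So it is $\A^1$-invariant on $\Sm_S$, and $[\1, \Sigma^2\1_\Q] = 0$ in $\SH_\et^{S^1}(S)$.
In $\SH_\et(S)$ the same group is the rational motivic cohomology group $H^2(S, \Q(0))$ \cite[\S16.2]{CD}.
By cdh descent this is $H^1(D, \Q(0)) = \Q$.
\end{exm}

\appendix
\section{Vanishing at the characteristic}
For hypersheaves, the following result is due to Bachmann--Hoyois \cite[Theorem A.1]{BH}.
Their proof uses the non-degeneracy of the $t$-structure on hypersheaves, which we replace by the results of \S\ref{sec:top}.

\begin{thm}\label{thm:charp}
For every $\F_\ell$-scheme $X$ we have $\SH_\et^{S^1}(X)_\ell^\wedge = 0 = \SH_\et(X)_\ell^\wedge$.
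\end{thm}
\begin{proof}
Both categories receive a symmetric monoidal functor from $\cC(\F_\ell)$, so it suffices to show that $\1 = 0$ there.
The Artin--Schreier map $\A^1 \to \A^1$ is a $C_\ell$-torsor, and $M(\A^1) \to \1$ is an equivariant equivalence.
Hence
\[ \1 \otimes \Sigma^\infty_+ BC_\ell \simeq M(\A^1)_{hC_\ell} \simeq M(\A^1) \simeq \1, \]
compatibly with the projections to $\1$.
Thus $\1 \otimes \Sigma^\infty BC_\ell = 0$, and Corollary \ref{cor:orbits}(2) applies.
\end{proof}

\end{document}
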